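\documentclass[aps,amsmath,amssymb,nofootinbib,twocolumn]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\title{Horizon Thermodynamics for Arbitrary Shape and Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the horizon equation of state can be integrated over the infinite-dimensional space of horizon shapes. This gives an explicit free energy and a first law in which the temperature, the angular velocities and the shape vary independently. The pressure is the local matter stress, and the entropy and angular momenta are derived. The law holds in any dimension $d\geq4$ for Kerr--Schild horizons, over a stationary Einstein reference metric in Einstein gravity and over a reference metric of constant curvature in Lovelock gravity. In Einstein gravity, one explicit correction to the pressure extends it to every stationary reference metric, and every compact Killing horizon admits such a description. We also obtain a membrane action that is exact, at finite $d$, for all Myers--Perry and Kerr--AdS black holes.
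\end{abstract}

\maketitle

Black holes have a temperature and an entropy \cite{Bek,BCH,Haw}, which suggests that the equations governing them are themselves thermodynamic relations \cite{Jac}. {\em Horizon thermodynamics} \cite{Pad} makes this concrete by evaluating a single field equation on the horizon. The method has been applied to higher curvature theories \cite{PSP,ZY}, to rotating black holes \cite{KSP,HKMrot,FS,Cam1,Cam2}, and to null and marginally trapped surfaces without symmetry \cite{CPP,Tor}.

For a spherical black hole the radial field equation is an {\em equation of state} $P=P(V,T)$, with $P=T^r{}_r|_{r_+}$. Hansen, Kubiz\v n\'ak and Mann \cite{HKM} showed that in Einstein and Lovelock gravity, for metrics with $g_{tt}g_{rr}=-1$, it integrates to the cohomogeneity-two law
\be\label{old}
\delta G=-S\delta T+V\delta P\,.
\ee
Equivalently $\delta F=-S\delta T-P\delta V$, with $F=G-PV$. The entropy is an output of their construction. They left its extension to rotating black holes open.

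Two difficulties appear once spherical symmetry is lost. First, the pressure varies over the horizon. It has therefore been traded for a single number: a surface tension \cite{HKMrot}, an average \cite{FS}, or, in the recent law of Campos \cite{Cam1,Cam2}, a pressure fixed by an Euler relation, which is nonzero even for vacuum Kerr and is accompanied by a shear work term. These constructions concern four-dimensional Kerr-like metrics in Einstein gravity, whose horizons have finitely many parameters.

Second, a general horizon can be deformed in infinitely many ways, and the work done need not be the variation of anything. The identity of \cite{CPP} holds on any null surface, but it refers to a virtual displacement within one spacetime and does not supply a function of state.

In this Letter we overcome both difficulties. We specify a horizon by its temperature $T$, its angular velocities $\Omega^A$, and its {\em shape}, a closed surface $\Sigma$ in a fixed stationary reference spacetime $\bar g$. We then construct a free energy $F[\Sigma,T,\Omega]$ that obeys
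\be\label{law}
\delta F=-S\delta T-J_A\delta\Omega^A-\oint_\Sigma P\,\delta v
\ee
for all variations of these data. Here $\delta v$ is the volume swept out by a surface element, $P$ is the matter pressure at that element, $S$ is the Wald entropy, and $J_A$ are the Noether angular momenta of the horizon. We derive \eqref{law} in Einstein gravity when $\bar g$ is any Einstein metric, and in Lovelock gravity when $\bar g$ has constant curvature. In Einstein gravity it holds for arbitrary stationary $\bar g$ after an explicit shift of $P$.

Two ingredients come from earlier work. Our parametrization of the horizon is that of the large $d$ membrane paradigm \cite{Bha,ST}, although we make no expansion in $1/d$. In that setting Dandekar et al.\ \cite{Dan} found a shape action that is exact for static spherical black holes, and suggested that a further improvement might be exact for Myers--Perry black holes; we obtain such an action below. Also, Jaraba, Campos and Baldiotti \cite{JCB} showed that the Iyer--Wald Hamiltonian of Einstein gravity is integrable on Kerr--Schild metrics. Our Lovelock derivation rests on an analogue of this property.

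Let us first describe the states. We set $G_N=\hbar=c=1$, take $d\geq4$, and include any cosmological constant in $T_{ab}$. The metric $\bar g$ is invariant under $\partial_t$ and under a possibly empty set of commuting rotations $\varphi_A$, tangent to the slices of constant $t$. Let $\Sigma$ be any smooth $\varphi_A$-invariant surface that bounds a compact region $D$ of the slice $t=0$.\footnote{If $\bar g$ is given only near $\Sigma$, take for $D$ the region between $\Sigma$ and a fixed inner surface. The choice of that surface changes $F$ by a constant.} We require that
\be
\xi=\partial_t+\Omega^A\varphi_A=Nu\,,\qquad \bar g(u,u)=-1\,,
\ee
be timelike for $\bar g$ on $\cH=\mathbb R\times\Sigma$. Let $n$ be the outward unit normal of $\cH$, and let $e_i$ be an orthonormal basis orthogonal to $u$ and $n$. The extrinsic curvature $K_{ab}$ of $\cH$ and the vorticity of $u$ define
\be
K_{ij}=\bn_in_j\,,\quad \theta=K_{ii}\,,\quad W_{ij}=\bn_iu_j\,,
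\ee
and $K_{uu}=-\partial_nN/N$. By the Killing equation $W_{ij}$ is antisymmetric. All these quantities, and all dot products, refer to $\bar g$.

The physical metric is
\be\label{KS}
g_{ab}=\bar g_{ab}+h\,l_al_b\,,\qquad l|_{\cH}=n-u\,,
\ee
where $l$ is extended to a neighbourhood of $\cH$ along affinely parametrized null geodesics of $\bar g$. The function $h$ is invariant under $\partial_t$ and $\varphi_A$, and is arbitrary except that
\be\label{h}
h=1\,,\qquad h'=-2\Bigl(\frac{\kappa}{N}+K_{uu}\Bigr)\qquad\mbox{on }\cH\,.
\ee
A prime denotes $l^a\partial_a$, and $\kappa=2\pi T$ is a constant. As for any such Kerr--Schild pair, $g$ and $\bar g$ have the same volume element, and $l$ is null and geodesic for both. The optical matrix on $\cH$ is
\be
B_{ij}=\bn_il_j=K_{ij}-W_{ij}\,.
\ee
We use this relation to extend $K_{ij}$, $W_{ij}$ and $\theta$ along the rays, with $e_i$ parallel transported.

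On $\cH$ we have $g_{ab}u^b=n_a$. Hence $\cH$ is a Killing horizon of $g$ generated by $\xi$, and $(l,u,e_i)$ is a null frame of $g$ with $g(l,u)=1$. The horizon metric is the restriction of $\gamma_{ab}=\bar g_{ab}+u_au_b$, the metric on the space of orbits of $\xi$; we call its area element $dA$. Contracting the spacetime volume form with $\partial_t$ gives the geometric volume element $dV$ \cite{Par}, which is $N$ times that of $\gamma$. A displacement of $\cH$ by $\zeta n$ therefore sweeps out
\be
\delta v=\zeta\,d\mu\,,\qquad d\mu=N\,dA\,,
\ee
and $d\mu$ does not depend on $\Omega^A$.

For $X$ tangent to a Killing horizon, $\nabla_X\xi=\omega(X)\xi$ for some one-form $\omega$. To find it, evaluate the exterior derivative of $g_{ab}\xi^b=\bar g_{ab}\xi^b+h(l\cdot\xi)l_a$ on the pair $(X,l)$, noting that $l\cdot\xi$ is constant along the rays. The result is $2N\omega(X)=2X(N)-2NK(X,u)+Nh'u\cdot X$, or
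\be\label{omega}
\omega(X)=X(\ln N)-K(X,u)-\Bigl(\frac{\kappa}{N}+K_{uu}\Bigr)u\cdot X\,.
\ee
In particular $\omega(\xi)=\kappa$, so $T$ is the Hawking temperature. Every triple $(\Sigma,T,\Omega)$ is thus realized.

Conversely, let $g$ be any metric with these symmetries and a Killing horizon $\mathbb R\times\Sigma$ of constant surface gravity. Choose an invariant null geodesic field with $g(l,\xi)>0$ and an invariant $h>0$, and put $\bar g_{ab}=g_{ab}-hl_al_b$. Then $\xi$ is timelike for $\bar g$ on $\cH$. After rescaling $l$ so that $h=1$ there, the normal $g_{ab}\xi^b$ equals $N(u_a+l_a)$, and we recover \eqref{KS} and \eqref{h}. The ansatz is therefore restrictive only through the choice of $\bar g$. A reference metric of constant curvature already covers the metrics of \cite{HKM}, the Kerr-like metrics with a radial mass function \cite{GG}, and the Myers--Perry and Kerr--AdS solutions \cite{MP,GLPP}.

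To identify the pressure, note that $R(X,Y)\xi=d\omega(X,Y)\xi$ for tangent $X,Y$, and that $d\omega(\xi,X)=-X(\kappa)=0$. It follows that
\be\label{neg}
R_{uiuj}=R_{uijp}=R_{ului}=0\qquad\mbox{on }\cH\,,
\ee
where $l$ and $u$ as subscripts denote frame components. These are all the curvature components with more $u$'s than $l$'s. In both Einstein and Lovelock gravity the field equations then give $T^a{}_b\xi^b=P\xi^a$ on $\cH$, with
\be\label{P}
P=T_{ab}l^au^b\,.
\ee
Being an eigenvalue, $P$ does not depend on the reference metric. In spherical symmetry it is $T^r{}_r|_{r_+}$.

We now specialize to Einstein gravity. Put $h_{ab}=hl_al_b$ and
\be
D_{cab}=\tfrac12\bigl(\bn_ah_{bc}+\bn_bh_{ac}-\bn_ch_{ab}\bigr)\,.
\ee
For geodesic $l$ and any $\bar g$, the mixed Ricci tensor is linear in $h$ \cite{DG,GLPP}:
\be
R^a{}_b=\bar R^a{}_b-h^{ac}\bar R_{cb}+\bn_cD^{ca}{}_b\,.
\ee
We have $l^aD_{cab}=\frac12h'l_bl_c$ and $D^{ca}{}_b\bn_cl_a=-h|W|^2l_b$, where $|W|^2=W_{ij}W_{ij}$ and likewise $|K|^2=K_{ij}K_{ij}$. Therefore
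\ba
l_aR^a{}_b&=&l^a\bar R_{ab}+\bigl[\tfrac12(h''+\theta h')+h|W|^2\bigr]l_b\,,\label{Rl}\\
R&=&\bar R-h\bar R_{ll}+h''+2\theta h'+h(\theta'+\theta^2)\,.
\ea
The term $h''$ cancels in $G_{lu}=R_{lu}-R/2$. Using \eqref{h} and the Raychaudhuri equation $\theta'=-|K|^2+|W|^2-\bar R_{ll}$, we obtain the {\em local equation of state}
\ba\label{eos}
8\pi P&=&\Bigl(\frac{2\pi T}{N}+K_{uu}\Bigr)\theta-\tfrac12\bigl(\theta^2-|K|^2-|W|^2\bigr)\nonumber\\
&&+\,\bar R_{ln}-\tfrac12\bar R\,.
\ea
Its right-hand side depends only on $(\Sigma,T,\Omega)$.

The free energy that integrates \eqref{eos} is
\be\label{F}
F=\frac1{16\pi}\biggl[\oint_\Sigma\Bigl(\theta-2K_{uu}-\frac{4\pi T}{N}\Bigr)d\mu+\int_D\bar R\,dV\biggr].
\ee
To show this we vary its three arguments in turn.

For the shape, we work in the metric $\gamma$. There $K_{ij}$ is the second fundamental form of $\Sigma$, and the surface integral in \eqref{F} reads $\oint(N\theta+2\partial_nN-2\kappa)dA$. Under a normal displacement,
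\ba
&&\delta(dA)=\zeta\theta\,dA\,,\qquad \delta N=\zeta\,\partial_nN\,,\nonumber\\
&&\delta\theta=-\Delta_\Sigma\zeta-\bigl(|K|^2+R^\gamma_{nn}\bigr)\zeta\,,
\ea
while the divergence theorem gives $\delta\oint\partial_nN\,dA=\oint\zeta\,\Delta_\gamma N\,dA$. Integrate by parts and use $\Delta_\Sigma N=\Delta_\gamma N-N_{;nn}-\theta\,\partial_nN$. The surface integral then changes by
\ba\label{shape}
&&\oint\zeta\Bigl[2\theta(\partial_nN-\kappa)+N\bigl(\theta^2-|K|^2\bigr)\nonumber\\
&&\qquad+\,\Delta_\gamma N+N_{;nn}-NR^\gamma_{nn}\Bigr]dA\,.
\ea
The reduction of the Ricci tensor along a timelike Killing field \cite{Ger} reads, with $W_{ni}=\bn_nu_i$,
\ba\label{red}
\bar R_{uu}&=&\Delta_\gamma N/N+|W|^2+2W_{ni}W_{ni}\,,\nonumber\\
\bar R_{nn}&=&R^\gamma_{nn}-N_{;nn}/N+2W_{ni}W_{ni}\,.
\ea
So the terms on the second line of \eqref{shape} sum to $N(\bar R_{uu}-\bar R_{nn}-|W|^2)$. Moreover $\bar R_{uu}-\bar R_{nn}=\bar R_{ll}-2\bar R_{ln}$, and \eqref{Rl} shows that $\bar R_{ll}=8\pi T_{ll}$. Adding the variation $\oint\bar R\,\delta v$ of the volume term and comparing with \eqref{eos}, we find $\delta F=-\oint(P-\frac12T_{ll})\delta v$.

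For the angular velocities, write $\theta-2K_{uu}=K^a{}_a-K_{uu}$. Neither $K_{ab}$ nor $d\mu$ depends on $\Omega^A$, whereas
\be
\frac{\partial N}{\partial\Omega^A}=-u\cdot\varphi_A\,,\qquad
\frac{\partial u}{\partial\Omega^A}=\frac{\varphi_A+(u\cdot\varphi_A)u}{N}\,.
\ee
By \eqref{omega}, the derivative of the surface integrand in \eqref{F} is $2\omega(\varphi_A)/N$. Finally, the dependence on $T$ is explicit. Altogether,
\be\label{lawgen}
\delta F=-S\delta T-J_A\delta\Omega^A-\oint_\Sigma\bigl(P-\tfrac12T_{ll}\bigr)\delta v\,,
\ee
where
\be\label{SJ}
S=\frac14\oint_\Sigma dA\,,\qquad J_A=-\frac1{8\pi}\oint_\Sigma\omega(\varphi_A)\,dA\,.
\ee
These are the Bekenstein--Hawking entropy and the Komar angular momenta of the horizon \cite{ABL}.

Equation \eqref{lawgen} holds for every stationary $\bar g$. If $\bar g$ is an Einstein metric then $T_{ll}=0$, and we arrive at \eqref{law}. In spherical symmetry $T_{ll}=0$ is the condition for $g_{tt}g_{rr}$ to be constant \cite{Jac2}, so it is the counterpart of the assumption made in \cite{HKM}.

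Neither $S$ nor $J_A$ had to be supplied. The equation of state prescribes the shape derivative of $F$. On a connected space of shapes it thus fixes $F$ up to a function of $T$ and $\Omega^A$, and fixes $S$ and $J_A$ up to terms independent of the shape. Since $\zeta$ is an arbitrary invariant function, the first law in turn implies the equation of state at every point of the horizon.

For an Einstein reference metric, a Gibbs free energy is obtained by regarding $P$ as a function on the slice and setting $G=F+\int_DP\,dV$. The equation of state says precisely that $G$ is stationary with respect to $\Sigma$, and \eqref{law} becomes
\be\label{Gibbs}
\delta G=-S\delta T-J_A\delta\Omega^A+\int_D\delta P\,dV\,.
\ee
For uniform pressure and no rotation this is \eqref{old}. Similarly, $E=F+TS+\Omega^AJ_A$ obeys $\delta E=T\delta S+\Omega^A\delta J_A-\oint P\delta v$.

As an example, take the Kerr metric with an arbitrary radial function $\Delta(r)$, for which $\bar g$ is flat. Put $b^2=r_+^2+a^2$ and $\rho^2=r_+^2+a^2\cos^2\vartheta$. Then $\Sigma$ is the spheroid with semiaxes $(b,b,r_+)$, and $\Omega=a/b^2$. One finds $dA=b^2\sin\vartheta\,d\vartheta\,d\phi$ and
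\ba
&&N=\frac\rho b\,,\qquad K_{ij}=\frac{r_+b}{\rho^3}\,\delta_{ij}\,,\nonumber\\
&&W_{12}=\pm\frac{ab\cos\vartheta}{\rho^3}\,,\qquad K_{uu}=\frac{a^2r_+\sin^2\vartheta}{b\rho^3}\,.
\ea
With $q=r_+^2-a^2-4\pi Tr_+b^2$, our formulae give
\ba
P&=&-\frac{q}{8\pi\rho^4}\,,\qquad F=\frac{r_+}2-\pi Tb^2\,,\nonumber\\
J&=&\frac{ab^2}{2r_+}+\frac{qb^2}{4ar_+}\Bigl(1-\frac{b^2}{ar_+}\arctan\frac a{r_+}\Bigr)\,.
\ea
The first relation is the radial Einstein equation of \cite{HKMrot}, and $F+TS=r_+/2$ is the internal energy of \cite{Cam1,Cam2}. The surface tension of \cite{HKMrot} is the Young--Laplace ratio $NP/\theta$, which happens to be constant on these spheroids. They form a three-parameter subfamily of the states on which \eqref{law} holds.

Next consider the Myers--Perry and Kerr--AdS black holes, with arbitrary spins and fixed $\Lambda\leq0$. They have the form \eqref{KS} over the maximally symmetric vacuum \cite{GLPP}, with $P=-\Lambda/8\pi$. Their horizons are therefore exact stationary points of
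\be\label{membrane}
G=\frac1{16\pi}\biggl[\oint_\Sigma\Bigl(K^a{}_a-K_{uu}-\frac{4\pi T}{N}\Bigr)d\mu+\frac{2\bar R}{d}V\biggr],
\ee
where $V=\int_DdV$. The stationary value is
\be\label{GM}
G=M-TS-\Omega^AJ_A\,,
\ee
with $M$ the mass of \cite{GPP}. Indeed, $\delta M=T\delta S+\Omega^A\delta J_A$ \cite{GPP}, so by \eqref{Gibbs} the two sides have the same variation along the family. They agree at zero spin, where both give $G+TS=(d-2)S/(4\pi r_+)+PV$.

This is the stationary action sought in \cite{Dan}. If $\xi$ is timelike throughout $D$, integrating the first of equations \eqref{red} over $D$ shows that \eqref{membrane} equals their action (1.22), per unit time, minus $1/16\pi$ times the volume integral of the squared vorticity tensor of $u$. That term is the entire finite-$d$ correction needed for these solutions.

We turn now to Lovelock gravity \cite{Lov}, whose Lagrangian is $\cL/16\pi$ with
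\be
\cL=\sum_{k\geq1}\alpha_k\cL^{(k)}\,,\quad
\cL^{(k)}=\frac1{2^k}\delta^{a_1b_1\ldots a_kb_k}_{c_1d_1\ldots c_kd_k}\prod_{r=1}^kR_{a_rb_r}{}^{c_rd_r},
\ee
and $\cL^{(0)}=1$. The tensor $\Pi^{abcd}=\partial\cL/\partial R_{abcd}$ is divergence free, and the field equations are $E_{ab}\equiv\Pi_a{}^{cde}R_{bcde}-\frac12g_{ab}\cL=8\pi T_{ab}$. We need two standard off-shell identities \cite{IW,PK}:
\ba
\delta(\sqrt{-g}\,\cL)&=&\sqrt{-g}\bigl[\nabla_a\Theta^a(\delta g)-E^{ab}\delta g_{ab}\bigr]\,,\label{var}\\
\Theta^a(\pounds_Xg)&=&X^a\cL+2E^a{}_bX^b+\nabla_bQ_X^{ab}\,,\label{noe}
\ea
where $\Theta^a(\delta g)=2\Pi^{abcd}\nabla_d\delta g_{bc}$ and $Q_X^{ab}=-2\Pi^{abcd}\nabla_cX_d$. We take $\bar g$ to have constant sectional curvature $\lambda$. It need not be a vacuum of the theory.

The first step is to find the curvature of \eqref{KS}; compare \cite{OPP,MPr,EK}. Complete $l$ to a null frame $(l,m,e_i)$ of $\bar g$, parallel along the rays, with $l\cdot m=1$. The {\em weight} of a frame component is its number of $l$'s minus its number of $m$'s. A tensor has {\em order} $w$ if all its components of weight greater than $w$ vanish. Orders add under products and are preserved by contraction. They are the same for $g$ and $\bar g$, whose frames differ by $m\to m-hl/2$.

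The derivative $\bn$ raises the order by at most one. Along $l$ it adds one unit of weight and leaves the frame fixed. In the other directions it adds no positive weight, and acts on the frame by an infinitesimal Lorentz transformation, which shifts weights by at most one. Since $h_{ab}$ has order $-2$, the difference $g^{ad}D_{dbc}$ of the two connections has order $-1$. Up to terms of order $-2$, then,
\be\label{Riem}
R_{abcd}=\bar R_{abcd}+\bn_c\bn_{[b}h_{a]d}-\bn_d\bn_{[b}h_{a]c}\,.
\ee
Thus $R_{abcd}$, $\Pi_{abcd}$ and $E_{ab}$ all have order zero. The frame components
\ba
\bn_p\bn_jh_{iq}&=&h(B_{ji}B_{pq}+B_{pi}B_{jq})\,,\nonumber\\
\bn_j\bn_ih_{lm}&=&-hB_{ip}B_{jp}\,,\nonumber\\
\bn_j\bn_lh_{im}&=&h'B_{ji}-hB_{jp}B_{pi}\,,
\ea
together with $\bn_m\bn_ih_{lj}=\bn_m\bn_lh_{ij}=0$, give
\ba
R_{ijpq}&=&2\lambda\,\delta_{i[p}\delta_{q]j}+h\bigl(K_{ip}K_{jq}-K_{iq}K_{jp}\nonumber\\
&&-\,W_{ip}W_{jq}+W_{iq}W_{jp}-2W_{ij}W_{pq}\bigr)\,,\label{gauss}\\
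R_{limj}&=&\lambda\delta_{ij}+\bigl[(\tfrac12h'-hW)(K+W)\bigr]_{ij}\,.\label{Y}
\ea

Since $\cH$ is totally geodesic for $g$, \eqref{gauss} reduces there to the intrinsic curvature of the horizon. Expanding the generalized Kronecker delta in $E_{lu}$, we obtain the equation of state
\be\label{eosL}
8\pi P=\sum_k\alpha_k\Bigl[2k\,E^{(k-1)}_{\Sigma\,ij}R_{limj}-\tfrac12\cL^{(k)}_\Sigma\Bigr]\,,
\ee
with $h$ and $h'$ given by \eqref{h}. Here $\cL_\Sigma^{(k)}$ and $E^{(k)}_{\Sigma\,ij}$ are the Lovelock scalars and tensors built from \eqref{gauss}, and $E^{(0)}_{\Sigma\,ij}=-\frac12\delta_{ij}$.

The second step is to show that $\cL$ is a divergence. Because $E_{ab}$ has order zero, $E^{ab}l_b$ is proportional to $l^a$. A variation of \eqref{KS} at fixed $\bar g$ has the form $\delta g_{ab}=\delta h\,l_al_b+2hl_{(a}\delta l_{b)}$, with $l^a\delta l_a=0$. Hence $E^{ab}\delta g_{ab}=0$, and \eqref{var} becomes
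\be\label{div}
\delta\cL=\bn_a\Theta^a(\delta g)\,.
\ee
Next, $\Pi^{abcd}l_bl_c$ has order $-2$, so it equals $\frac12s\,l^al^d$, where
\be\label{s}
s(h,B)=-2\Pi_{lmlm}=\sum_kk\,\alpha_k\cL_\Sigma^{(k-1)}\,.
\ee
When only $h$ is varied, it follows that $\Theta^a=\nabla_d(s\,\delta h\,l^al^d)=[(s\,\delta h)'+\theta s\,\delta h]\,l^a$. Integrating \eqref{div} from $h=0$ gives
\ba\label{U}
\cL-\bar\cL&=&\bn_a\bigl[(U'+\theta U)\,l^a\bigr]\,,\nonumber\\
U(h,B)&=&\int_0^hs(\eta,B)\,d\eta\,,
\ea
where the constant $\bar\cL$ is the value of $\cL$ on $\bar g$.

We define the free energy by $16\pi F=\oint(U'+\theta U)d\mu+\bar\cL V$. By \eqref{h} and the Sachs equation $B'=-B^2$, this is
\ba\label{FL}
F&=&\frac1{16\pi}\oint_\Sigma\Bigl[\theta U-(B^2)_{ij}\frac{\partial U}{\partial B_{ij}}\nonumber\\
&&\qquad-\,2s\Bigl(\frac{2\pi T}N+K_{uu}\Bigr)\Bigr]_{h=1}d\mu+\frac{\bar\cL V}{16\pi}\,.
\ea
The functions $s$ and $U$ are polynomials in $B=K-W$, given by \eqref{gauss}, \eqref{s} and \eqref{U}. For Einstein gravity $s=1$ and $U=h$, and we return to \eqref{F}.

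The last step is to vary \eqref{FL}. Consider a smooth family of states labelled by $\epsilon$. Nothing in \eqref{law} changes if we cut $h$ off away from the horizon, so let $h$ vanish near and beyond a fixed surface just outside $\Sigma$. By \eqref{U}, $16\pi F$ is then a constant minus $\int\cL\,dV$, taken between $\Sigma$ and that surface. Using \eqref{div}, and allowing for the motion of $\Sigma$,
\be\label{dF}
16\pi\,\delta F=\oint_\Sigma\bigl[n_a\Theta^a(\delta g)+\zeta\cL\bigr]d\mu\,.
\ee

Let $\psi_\epsilon$ slide $\cH$ along the unperturbed rays onto the perturbed horizon, and then rotate it by the angles $t(\Omega_\epsilon^A-\Omega^A)$. Its generator is
\be
X=\zeta l+t\chi\,,\qquad\chi=\delta\Omega^A\varphi_A\,.
\ee
The metrics $\hat g_\epsilon=\psi_\epsilon^*g_\epsilon$ have the same Killing horizon $\cH$ and the same generator $\xi$, with surface gravity $\kappa_\epsilon$. Substituting $\delta g=\delta\hat g-\pounds_Xg$ and \eqref{noe} in \eqref{dF} yields
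\be\label{three}
16\pi\,\delta F=\oint_\Sigma n_a\bigl[\Theta^a(\delta\hat g)-2E^a{}_bX^b-\nabla_bQ_X^{ab}\bigr]d\mu\,.
\ee
In evaluating these three terms we use $n_ad\mu=\xi_adA$, with $\xi_a=g_{ab}\xi^b$.

In the first term write $\Theta^a=2\Pi^{ab}{}_c{}^d\,\delta\hat\Gamma^c_{db}$. Let $Y$ and $Z$ be tangent to $\cH$. For every $\hat g_\epsilon$ we have $\nabla_Y\xi=\omega_\epsilon(Y)\xi$, the vector $\nabla_YZ$ is tangent to $\cH$, and by the Killing equation so is $\nabla_l\xi+\kappa_\epsilon l$. Varying these statements with the vectors held fixed,
\ba\label{dGamma}
&&\delta\hat\Gamma(Y,\xi)=\delta\omega(Y)\,\xi\,,\qquad g\bigl(\xi,\delta\hat\Gamma(Y,Z)\bigr)=0\,,\nonumber\\
&&g\bigl(l,\delta\hat\Gamma(\xi,\xi)\bigr)=-g\bigl(\xi,\delta\hat\Gamma(l,\xi)\bigr)=N\delta\kappa\,.
\ea
On $\cH$, in the frame $(l,u,e_i)$, the curvature has only components of weight zero, by \eqref{neg} and \eqref{Riem}. The same is true of $\Pi$, so only $\Pi_{ulul}$, $\Pi_{ulij}$ and $\Pi_{uilj}$ can enter $\xi_a\Theta^a$. The last two multiply quantities that vanish by the first line of \eqref{dGamma}. The second line then gives
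\be
\xi_a\Theta^a(\delta\hat g)=4\Pi_{ulul}\,\delta\kappa=-4\pi s\,\delta T\,,
\ee
a surface term of the kind discussed in \cite{CP}.

The second term of \eqref{three} is $-16\pi\oint P\delta v$, by \eqref{P} and because $t=0$ on $\Sigma$. In the third, $Q_X^{ab}$ is antisymmetric and derivatives along $\Sigma$ integrate to zero, so only the $t$ derivative survives. Since $[\partial_t,X]=\chi$, this term is $-\oint\xi_aQ_\chi^{ab}\partial_bt\,dA$. We have thus derived \eqref{law}, with
\ba
S&=&\frac14\sum_kk\,\alpha_k\oint_\Sigma\cL_\Sigma^{(k-1)}dA\,,\nonumber\\
J_A&=&-\frac1{8\pi}\oint_\Sigma\Pi^{abcd}\xi_a\,\partial_bt\,\nabla_c\varphi_{Ad}\,dA\,.
\ea
These are the Jacobson--Myers entropy \cite{JM}, which equals Wald's \cite{IW}, and the Noether charges of the rotations. The Gibbs form \eqref{Gibbs} follows as before.

Two special cases are instructive. For a static horizon of any shape over Minkowski space, let $\sigma_j$ be the elementary symmetric polynomials in the principal curvatures of $\Sigma$. Then $\cL_\Sigma^{(k)}=(2k)!\,\sigma_{2k}$ on $\cH$, and $\sigma_j'+\theta\sigma_j=(j+1)\sigma_{j+1}$, so
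\ba
F&=&\sum_k\frac{\alpha_k(2k-2)!}{16\pi}\oint_\Sigma\bigl[(2k-1)\sigma_{2k-1}\nonumber\\
&&\qquad\qquad-\,4\pi kT\sigma_{2k-2}\bigr]dA\,.
\ea
On a round sphere this is $E-TS$, with the generalized Misner--Sharp energy and the entropy found in \cite{HKM}.

For a rotating example, take Gauss--Bonnet gravity in $d=5$ with $\alpha_1=1$ and flat $\bar g$. Let $\Sigma$ be a sphere of radius $b$, spinning with the same $\Omega$ in both planes, and put $x=1/(1-\Omega^2b^2)$. Then $bK_{ij}={\rm diag}(1,1,x)$ and $bK_{uu}=b^2W_{12}^2=x-1$. With $y=2\pi Tb\sqrt x$, equations \eqref{FL} and \eqref{eosL} give, respectively,
\ba
\frac{8F}{\pi}&=&b^2(4-x-2y)\nonumber\\
&&+\,\alpha_2\bigl[6x^2-16x+16-8y(4-x)\bigr]\,,\nonumber\\
8\pi b^4P&=&b^2(x+2)(x+y-2)\nonumber\\
&&+\,4\alpha_2x\bigl[3y(2-x)+(x-1)(4-3x)\bigr]\,.\quad
\ea
Using $b\,\partial_bx=2x(x-1)$ and $b\,\partial_by=xy$, one checks directly that $\partial F/\partial b=-2\pi^2b^3P$, as \eqref{law} requires.

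The couplings may also be varied, as in \cite{KRT,HKM}. Since \eqref{FL} is linear in them, $F=\sum_k\alpha_k\Psi^k$, and \eqref{law} acquires the terms $\Psi^k\delta\alpha_k$. Over Minkowski space, a dilatation $\zeta={\bf x}\cdot n$ accompanied by the corresponding scaling of $T$, $\Omega^A$ and $\alpha_k$ gives the Smarr relation
\ba
(d-3)F&=&TS+\Omega^AJ_A-\oint_\Sigma P\,({\bf x}\cdot n)\,d\mu\nonumber\\
&&+\sum_k2(k-1)\alpha_k\Psi^k\,.
\ea

In conclusion, the two-parameter law \eqref{old} is the restriction to round, static horizons of a law of infinite cohomogeneity. The horizon field equation, point by point, is the shape derivative of a free energy. The remaining derivatives of that free energy are the entropy and the angular momenta. Neither an average of the pressure nor an asymptotic charge is needed to formulate the law.

The construction has two limitations. First, $F$ and $\delta v$ are defined relative to a reference metric that is held fixed. Every horizon of the kind considered has such a metric, but two given black holes need not share one, and in Lovelock gravity we have treated only constant curvature. Second, as is usual in horizon thermodynamics, $T_{ab}$ is whatever the field equations assign to the metric. We do not claim that a given matter model realizes every state, or that every shape of uniform pressure extends to a vacuum solution.

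It remains to be seen whether \eqref{lawgen} has a Lovelock counterpart for a general reference metric, and whether \eqref{membrane} is the stationary limit of a membrane dynamics at finite $d$.

\end{document}
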